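# Generic fiber rings of iterated power series/polynomial rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be a local domain of dimension $d\ge 1$ obtained from a field, from $\mathbb Z$, from a complete local ring, or from a ring of convergent power series by finitely many polynomial extensions, power series extensions, localizations and homomorphic images, in any order. We prove that all maximal ideals of the generic formal fiber ring of $R$ have the same height. This height is $0$ if $R$ is complete, $d-1$ if $R$ has no complete homomorphic image of positive dimension, and $d-2$ otherwise. If $R$ is the localization of an arbitrary Noetherian domain at a nonzero nonmaximal prime, we prove that $\dim \widehat R/P=1$ for every prime $P$ maximal with respect to $P\cap R=(0)$. We also give a sharp bound over excellent base rings of any finite dimension, and we show that unequal heights occur for a localized polynomial ring over an excellent discrete valuation ring.

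## 1. Introduction and Background

Let $(R,\mathfrak m)$ be a Noetherian local domain of dimension $d$ with completion $\widehat R$. For an $R$-algebra $T$, the ring $(R\setminus(0))^{-1}T$ is called the *generic fiber ring* of $R\to T$. For $T=\widehat R$ it is the *generic formal fiber ring* $\operatorname{Gff}(R)$. Its maximal ideals correspond to the primes $P$ of $T$ that are maximal with respect to $P\cap R=(0)$.

For a field $K$ and nonempty sets of variables $X=\{x_1,\dots,x_n\}$ and $Y=\{y_1,\dots,y_m\}$, the basic examples are
$$A:=K[X]_{(X)},\qquad B:=K[[X]]\,[Y]_{(X,Y)},\qquad C:=K[Y]_{(Y)}[[X]].$$
Matsumura [11] shows that $\dim\operatorname{Gff}(R)$ is $d-1$ for $A$ and $d-2$ for $B$ and $C$. He asks whether $d-1$, $d-2$ and $0$ are the only values in general. Rotthaus [13] shows that they are not, and that $\operatorname{Gff}(R)$ can have maximal ideals of different heights. Charters and Loepp [2] construct many more such rings.

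Heinzer, Rotthaus and Wiegand prove in [6, Theorem 1.1] that for $A$, $B$ and $C$ *every* maximal ideal of $\operatorname{Gff}(R)$ has the height found by Matsumura. They also find the possible heights for $K[[X]]\to K[[X,Y]]$. In [7] they extend the result for $A$ to local domains essentially of finite type over a field. They also extend the results for $B$ and $C$ to certain extensions of the same dimension, such as localized finite extensions. Countable local domains are treated by Heinzer, Rotthaus and Sally [5, Proposition 4.10].

We consider all rings that can be built by the operations that produce $A$, $B$ and $C$. A ring is **mixed over** a Noetherian ring $\Lambda$ if it is the last term of a sequence
$$\Lambda=\Lambda_0\to\Lambda_1\to\cdots\to\Lambda_r$$
in which each $\Lambda_{i+1}$ is either essentially of finite type over $\Lambda_i$ or a power series ring $\Lambda_i[[x]]$. This class is closed under homomorphic images, localizations and ideal-adic completions. We call $\Lambda$ **classical** if it is one of the following:

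- a complete local ring of any characteristic, for example a field;
- a countable Noetherian ring, for example $\mathbb Z$;
- a convergent power series ring $K\{z_1,\dots,z_s\}$ over a complete nontrivially valued field $K$, or, for nonarchimedean $K$, a Tate algebra $K\langle z_1,\dots,z_s\rangle$.

**1.1 Theorem.** *Let $R$ be a local domain of dimension $d\ge1$ that is mixed over a classical ring. Let $P\in\operatorname{Spec}\widehat R$ be maximal with respect to $P\cap R=(0)$.*

1. *If $R$ has no complete homomorphic image of positive dimension, then $\dim\widehat R/P=1$.*
2. *If $R$ has such an image but is not itself complete, then $\dim\widehat R/P=2$.*
3. *If $R$ is complete, then $P=(0)$.*

*Thus, if $R$ is universally catenary, all maximal ideals of $\operatorname{Gff}(R)$ have height $d-1$, $d-2$ or $0$, respectively.*

The ring $R$ is universally catenary whenever $\Lambda$ is a homomorphic image of a regular ring, since $R$ is then such an image as well. This covers $\mathbb Z$ and all classical rings of the first and third kinds. Applied to the rings $R/\mathfrak p$, the theorem describes every formal fiber. In Theorem 5.2 we replace $\widehat R$ by any complete local ring dominating $R$ with finite residue field extension. That version contains all four parts of [6, Theorem 1.1] and the two results of [7] just mentioned.

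The second theorem makes no assumption on how the ring is constructed.

**1.2 Theorem.** *Let $R$ be a Noetherian local domain, and let $P\in\operatorname{Spec}\widehat R$ be maximal with respect to $P\cap R=(0)$.*

1. *If $R=D_{\mathfrak p}$, where $D$ is a Noetherian domain and $\mathfrak p$ is a nonzero nonmaximal prime, then $\dim\widehat R/P=1$.*
2. *If $Q\supset P$ is a prime with $\operatorname{ht}(Q/P)\ge2$, then $\widehat R/Q$ is integral over $R$. If in addition $R$ is excellent, then $R/(Q\cap R)$ is complete and $Q=(Q\cap R)\widehat R$.*

By part 1, the irregular behavior found in [2] and [13] can occur only at closed points. The closest precedent for part 2 is due to Heinzer and Rotthaus [4]. For an excellent normal Henselian local domain, they show that a noncomplete quotient by a prime of height at least two forces the generic formal fiber to contain infinitely many height-one primes. They suggest that a stronger relation may hold between maximal ideals of formal fibers and complete homomorphic images. Part 2 is a relation of this kind, and it requires neither normality nor the Henselian property.

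Our last theorem shows what remains of Theorem 1.1 over other base rings.

**1.3 Theorem.** *Let $\delta$ be a positive integer.*

1. *Let $R$ be a noncomplete local domain that is mixed over an excellent ring of dimension at most $\delta$. Then $\dim\widehat R/P\le\delta+1$ for each prime $P$ maximal with respect to $P\cap R=(0)$.*
2. *This bound is attained for every $\delta$.*
3. *There is an excellent discrete valuation ring $(V,tV)$ such that $\operatorname{Gff}(V[y,z]_{(t,y,z)})$ has maximal ideals of heights $1$ and $2$.*

The proofs in [6] use coefficient fields and Weierstrass changes of variables. We use series whose coefficients grow very quickly for an absolute value on a residue field. That idea goes back to Liouville and Eisenstein; see Sheldon [15] for its use with power series rings, and Dumitrescu [3] for related results on the generic fiber of $D[[z]]\subseteq D[1/a][[z]]$.

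Section 2 contains the construction, and Section 3 deduces Theorem 1.2. In Section 4 we prove a finiteness property of mixed rings, which gives part 1 of Theorem 1.3. Theorem 1.1 is proved in Section 5. The two examples in Section 6 complete the proof of Theorem 1.3.

## 2. Variations on a theme of Liouville

**2.1 Notation and remarks.** Local rings are Noetherian. The maximal ideal and residue field of a local ring $S$ are $\mathfrak m_S$ and $k_S$, and the fraction field of a domain $D$ is $\mathcal Q(D)$. *Finite* means finitely generated as a module. An algebra is finite or integral over $D$ if it is so over the image of $D$.

As in [6], an extension of domains $D\subseteq S$ is *TGF* (has trivial generic fiber) if every nonzero prime of $S$ has nonzero intersection with $D$. We use four standard facts.

1. Algebraic extensions of domains are TGF, and so are composites of TGF extensions. If $P\in\operatorname{Spec}T$ is maximal with respect to $P\cap R=(0)$, then $R\subseteq T/P$ is TGF.
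2. If $D$ is $I$-adically complete, $M$ is an $I$-adically separated $D$-module, and $M/IM$ is finite over $D$, then $M$ is finite over $D$ [12, Theorem 8.4].
3. If $R\subseteq S$ is a finite extension of local rings and $S$ is complete, then $R$ is complete. Indeed, $R$ is a closed submodule of $S$ and has the induced topology.
4. Let $D$ be a Noetherian subring of a field $L$, and suppose $a\in L$ is not integral over $D$. Then some real valuation $v$ of $L$ is nonnegative on $D$ and has $v(a)<0$. If $L$ is finitely generated over $\mathcal Q(D)$, we may take $v$ discrete.

For item 4, note that $a^{-1}$ is a nonunit of $D[a^{-1}]$. Localize at a minimal prime of $a^{-1}$ and apply the Krull–Akizuki theorem. Extend the resulting discrete valuation to $L$, first by the Gauss extension along a transcendence basis and then algebraically.

**2.2 Definition.** Let $k$ be a field with an absolute value. A subset of a finite-dimensional $k$-space is *bounded* if its coordinates in one, hence every, basis are bounded. Linear maps preserve boundedness.

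Let $(W,\mathfrak n)$ be a local ring with residue field $k$. A subset $E\subseteq W$ is *bounded* if, for every $\mathfrak n$-primary ideal $I$, the image of $E\cap I$ in $I/\mathfrak nI$ is bounded.

**2.3 Proposition.** *Let $(W,\mathfrak n)$ be a regular local ring of dimension at least two whose residue field $k$ has an absolute value. Let $S$ be a subring of $W$ such that:*

*(i) $S$ is $x$-adically complete for some nonzero $x\in S\cap\mathfrak n$;*

*(ii) some $\tau\in S$ has residue $\bar\tau$ with $|\bar\tau|>1$.*

*Let $E_1\subseteq E_2\subseteq\cdots$ be bounded subsets of $W$. Then some prime element $f$ of $W$ divides no nonzero element of $\bigcup_iE_i$.*

*Proof.* By (ii), $k$ is infinite. Hence we can choose $y\in\mathfrak n\setminus\mathfrak n^2$ whose initial form $y^*$ does not divide the initial form $x^*$ in $\operatorname{gr}_{\mathfrak n}W$. The ring $G:=\operatorname{gr}_{\mathfrak n}W/(y^*)$ is a polynomial ring over $k$. Fix variables and a monomial order for $G$.

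For each $g\in y+\mathfrak n^2$, the ring $W/gW$ is regular with associated graded ring $G$. For $a\in W\setminus gW$, let $\operatorname{in}_g(a)\in G$ be the initial form of the image of $a$. Let $o_g(a)$ be its degree, and let $\lambda_g(a)>0$ be the absolute value of its leading coefficient. These have three properties.

(a) The maps $\operatorname{in}_g$ and $\lambda_g$ are multiplicative. The form $\operatorname{in}_g(x)$ is the image of $x^*$, so $r:=o_g(x)$ and $\rho:=\lambda_g(x)$ do not depend on $g$.

(b) Suppose $o_g(b)=s$, $g'\in y+\mathfrak n^2$ and $g-g'\in\mathfrak n^{s+1}$. Then $b\notin g'W$ and $\operatorname{in}_{g'}(b)=\operatorname{in}_g(b)$. To see this, write $b=b_0+gw$ with $b_0\in\mathfrak n^s$. Then $b\equiv b_0$ modulo $g'W+\mathfrak n^{s+1}$.

(c) If $E$ is bounded and $j\ge1$, then $\lambda_g$ is bounded above on $\{a\in E\setminus gW: o_g(a)=j\}$. Indeed, such an $a$ lies in $I:=gW+\mathfrak n^j$, and $\operatorname{in}_g(a)$ is its image under the linear map
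$$I/\mathfrak nI\longrightarrow I/(gW+\mathfrak n^{j+1})=G_j .$$

We define $f_i\in y+\mathfrak n^2$ for $i\ge2$, starting with $f_2=y$. Given $f_i$, use (c) to choose $M_i\ge1$ such that
$$\lambda_{f_i}(a)\le M_i\quad\text{for all } a\in E_i\setminus f_iW\text{ with }1\le o_{f_i}(a)\le i^2. \tag{2.3.1}$$
Choose a positive integer $N_i$ with $|\bar\tau|^{N_i}\rho^i\ge iM_i$, and put $f_{i+1}:=f_i+\tau^{N_i}x^i$. Finally let
$$f:=y+\sum_{i\ge2}\tau^{N_i}x^i,$$
where the series is summed in $S$. For each $i$ we have $f-f_i=x^iu_i$ with $u_i\in\tau^{N_i}+xS$. In particular $f\in y+\mathfrak n^2$, so $f$ is a prime element of $W$.

Suppose $f$ divides a nonzero element $a\in\bigcup_i E_i$. Write $a=f^\mu b$ with $\mu\ge1$ and $b\notin fW$. Then $a\equiv x^{\mu i}u_i^\mu b$ modulo $f_i$. For $i>o_f(b)$, properties (a) and (b) give $a\notin f_iW$ and
$$o_{f_i}(a)=r\mu i+o_f(b),\qquad \lambda_{f_i}(a)=\bigl(|\bar\tau|^{N_i}\rho^i\bigr)^\mu\lambda_f(b)\ \ge\ iM_i\lambda_f(b).$$
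For large $i$ we have $a\in E_i$, $\ o_{f_i}(a)\le i^2$ and $i\lambda_f(b)>1$. This contradicts (2.3.1). $\square$

The next lemma lets us apply Proposition 2.3 to singular rings.

**2.4 Lemma.** *Let $S$ be an excellent domain and let $\mathfrak q$ be a prime of height $h\ge2$. Then $S_{\mathfrak q}$ is dominated by a regular local ring $W\subseteq\mathcal Q(S)$ such that $\dim W\ge2$ and the residue field extension is finite.*

*Proof.* Let $z_1,\dots,z_h$ be a system of parameters of $S_{\mathfrak q}$, and put $S_1:=S_{\mathfrak q}[z_2/z_1,\dots,z_h/z_1]$. Parameters are analytically independent [12, Theorem 14.5]. Hence $S_1/\mathfrak qS_1$ is a polynomial ring in $h-1$ variables over the residue field $\kappa$ of $S_{\mathfrak q}$. The prime $\mathfrak qS_1$ is the radical of $z_1S_1$, so it has height one.

The normalization $S_2$ of $S_1$ is finite over $S_1$. A prime $\mathfrak e$ of $S_2$ lying over $\mathfrak qS_1$ has height one, and so it belongs to the regular locus. This locus is open, so $S_2[1/g]$ is regular for some $g\notin\mathfrak e$. Now $(S_2/\mathfrak e)[1/g]$ is a finitely generated $\kappa$-domain of dimension $h-1\ge1$. Choose one of its maximal ideals, and let $W$ be the localization of $S_2$ at the corresponding prime. That prime properly contains $\mathfrak e$, and its residue field is finite over $\kappa$ by the Nullstellensatz. $\square$

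All of our bounds on heights come from Proposition 2.3, mostly through the following consequence.

**2.5 Theorem.** *Let $S$ be an excellent domain that is complete with respect to a nonzero ideal; for example, $S$ may be a complete local domain of positive dimension. Let $D$ be a Noetherian subring such that $D\subseteq S$ is TGF. Then $S/\mathfrak q$ is integral over $D$ for every prime $\mathfrak q$ of $S$ of height at least two.*

*Proof.* Let $S$ be complete with respect to $J\neq(0)$, and choose a nonzero $x\in J\cap\mathfrak q$. Then $S$ is also $x$-adically complete. Let $(W,\mathfrak n)$ be as in Lemma 2.4, and let $\bar D$ be the image of $D$ in $k_W$.

Suppose the residue of some $\tau\in S$ is not integral over $\bar D$. By (2.1)(4), the field $k_W$ has a nonarchimedean absolute value that is at most $1$ on $\bar D$ and satisfies $|\bar\tau|>1$. For every $\mathfrak n$-primary ideal $I$, the ideal $D\cap I$ of $D$ is finitely generated. Its image in $I/\mathfrak nI$ is therefore a finite $\bar D$-module, and so it is bounded. Thus $D$ is a bounded subset of $W$.

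Proposition 2.3, with every $E_i=D$, gives a prime element $f$ of $W$ with $fW\cap D=(0)$. But $D\subseteq W$ is TGF by (2.1)(1), a contradiction. $\square$

## 3. Liouville implications for arbitrary Noetherian domains

Over an excellent ring, the integrality in Theorem 2.5 can be improved to finiteness.

**3.1 Lemma.** *Let $D$ be excellent, and let $Z$ be a complete local domain that is an integral $D$-algebra with $k_Z$ finite over $D$. Then $Z$ is finite over $D$.*

*Proof.* Let $D'$ be a finite $D$-subalgebra of $Z$. Then $D'$ is an excellent local domain of dimension $\dim Z$. The normalization of $Z$ is local and is integral over the normalization $D''$ of $D'$, so $D''$ is local. By excellence $\widehat{D''}$ is a normal domain. Hence its subring $\widehat{D'}$ is a domain.

Choose a finite subalgebra $D_1$ that contains generators of $\mathfrak m_Z$ and maps onto $k_Z$. For every finite subalgebra $D'\supseteq D_1$, the map $\widehat{D'}\to Z$ is a surjection of domains of the same dimension, and so it is an isomorphism. Therefore $\widehat{D_1}\to\widehat{D'}=D'\otimes_{D_1}\widehat{D_1}$ is an isomorphism. Faithful flatness gives $D'=D_1$. Since $Z$ is the union of the rings $D'$, we have $Z=D_1$. $\square$

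*Proof of Theorem 1.2.* The extension $R\subseteq S:=\widehat R/P$ is TGF.

In part 1, the extension $D\subseteq S$ is also TGF, and $\dim S\ge1$ because $\mathfrak p\ne(0)$. If $\dim S\ge2$, then Theorem 2.5 shows that the field $k_S$ is integral over $D/\mathfrak p$. This makes $\mathfrak p$ maximal, contrary to hypothesis.

In part 2, Theorem 2.5 shows that $\widehat R/Q$ is integral over $R$. Suppose $R$ is excellent, and put $\mathfrak q:=Q\cap R$. By Lemma 3.1 and (2.1)(3), $R/\mathfrak q$ is complete. Thus $\widehat R/\mathfrak q\widehat R=R/\mathfrak q$, and so $Q=\mathfrak q\widehat R$. $\square$

**3.2 Remarks.** (1) The proof of part 1 applies to every local homomorphism from $D_{\mathfrak p}$ to a complete local ring $T$, whatever the residue field extension. It gives $\dim T/P=1$ for each $P$ maximal in the generic fiber.

(2) Suppose $R$ is excellent and $x$-adically complete for some nonzero $x\in\mathfrak m$. Then the conclusion of part 2 characterizes the maximal primes of the generic formal fiber. Indeed, suppose it holds for $P$, and let $P'\supsetneq P$ satisfy $P'\cap R=(0)$. Every prime $Q\supseteq(P',x)$ has $\operatorname{ht}(Q/P)\ge2$, so $\widehat R/Q$ is finite over $R$. A prime filtration shows that $\widehat R/(P',x)$ is finite over $R$. By (2.1)(2) and (2.1)(3), $R$ is complete. Then $P'=(0)$, which is absurd.

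## 4. Complete local rings that are integral over mixed rings

We call a ring *thin* if it is a field or a classical ring of the second or third kind. Thus every classical ring is thin or complete local.

**4.1 Proposition.** *Let $\Lambda$ be thin, and let $S$ be a complete local domain that is a $\Lambda$-algebra with $k_S$ finite over $\Lambda$.*

1. *If $S$ is TGF over a finitely generated $\Lambda$-subalgebra $H$, then $\dim S\le1$.*
2. *If $S$ is integral over $\Lambda$, then $S$ is a field.*

*Proof.* For part 1, assume $\dim S\ge2$.

Suppose first that $\Lambda$ is countable; compare [5, Proposition 4.10]. Every height-one prime of $S$ is minimal over a nonzero element of $H$. So there are only countably many such primes, and their union is $\mathfrak m_S$. In a complete local ring, an ideal contained in a countable union of primes is contained in one of them [14]. This is a contradiction.

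Every uncountable field has a nontrivial absolute value. We may therefore assume that $\Lambda$ is $K$, $K\{z_1,\dots,z_s\}$ or $K\langle z_1,\dots,z_s\rangle$, with $K$ nontrivially valued. The contraction $\mathfrak a$ of $\mathfrak m_S$ to $\Lambda$ is maximal, and each $\Lambda/\mathfrak a^e$ is finite-dimensional over $K$. Moreover $\Lambda$ is an increasing union of sets $\Gamma_i$, each having bounded image in every $\Lambda/\mathfrak a^e$:

- For $K$ and for a Tate algebra, let $\Gamma_i$ consist of the elements of norm at most $i$. Here we use that the ideals of a Tate algebra are closed and that its maximal ideals have finite codimension [1].
- For convergent series, let $\Gamma_i$ consist of the series $\sum c_\alpha z^\alpha$ with $|c_\alpha|\le i^{|\alpha|+1}$ for all $\alpha$.

Take $(W,\mathfrak n)$ as in Lemma 2.4 with $\mathfrak q=\mathfrak m_S$. Extend the absolute value of $K$ to the finite extension $k_W$. Fix generators of $H$, and let $E_i\subseteq H$ be the set of values at these generators of polynomials of degree at most $i$ with coefficients in $\Gamma_i$.

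Let $I$ be $\mathfrak n$-primary. The image of $E_i$ in the finite-dimensional $K$-space $W/\mathfrak nI$ is a finite sum of linear images of bounded sets, so it is bounded. Hence the image of $E_i\cap I$ in the subspace $I/\mathfrak nI$ is bounded over $K$, and therefore over $k_W$.

Apply Proposition 2.3 with any nonzero $x\in\mathfrak m_S$ and any $\tau\in K$ with $|\tau|>1$. It shows that $H\subseteq W$ is not TGF, contrary to (2.1)(1).

For part 2, suppose $S$ is not a field. Passing to a quotient, we may assume $\dim S=1$. A nonzero prime of $S[[y]]$ either equals the height-one prime $\mathfrak m_SS[[y]]$ or contains a series with a unit coefficient. In the second case it contains a monic polynomial, by Weierstrass preparation. Thus $S[y]\subseteq S[[y]]$ is TGF. Since $S[y]$ is integral over $\Lambda[y]$, the two-dimensional ring $S[[y]]$ is TGF over the image of $\Lambda[y]$. This contradicts part 1. $\square$

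The next proof uses the divisibility argument familiar from F. K. Schmidt's theorem on the uniqueness of complete valuations.

**4.2 Lemma.** *Let $D'$ be essentially of finite type over a Noetherian ring $D$. Let $Z$ be a complete local domain of positive dimension that is an integral $D'$-algebra. Then $Z$ is integral over $D$. If $k_Z$ is finite over $D'$, then it is finite over $D$.*

*Proof.* We may assume $D\subseteq D'\subseteq Z$. Then $D'$ is local, with maximal ideal $\mathfrak m'\ne(0)$. Fix a prime number $\ell$ that is invertible in $k_Z$.

Let $u\in1+\mathfrak m'$. Hensel's lemma gives $w\in1+\mathfrak m_Z$ with $w^\ell=u$. The element $1+w+\dots+w^{\ell-1}$ is a unit of the local ring $D'[w]$, and its product with $w-1$ is $u-1$. Hence $w-1\in\mathfrak m'D'[w]$, and Nakayama's lemma gives $D'[w]=D'$. Thus the group $1+\mathfrak m'$ is $\ell$-divisible.

Consequently every discrete valuation $v$ of $\mathcal Q(D')$ vanishes on $1+\mathfrak m'$, and so it is nonnegative on $\mathfrak m'$. For $a\in D'$ and $0\ne b\in\mathfrak m'$, we get $v(ba^j)\ge0$ for all $j$. Hence $v(a)\ge0$. Since $\mathcal Q(D')$ is finitely generated over $\mathcal Q(D)$, (2.1)(4) shows that $D'$ is integral over $D$. So is $Z$.

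The last assertion holds because a field that is integral and essentially of finite type over $D$ is finite over $D$. $\square$

**4.3 Definition.** Let $c\ge1$. A Noetherian ring $D$ has *property $(F_c)$* if a complete local $D$-algebra $S$ is finite over $D$ whenever
$$k_S\text{ is finite over }D,\quad\text{and}\quad S/\mathfrak q\text{ is integral over }D\text{ for all primes }\mathfrak q\text{ with }\dim S/\mathfrak q\le c. \tag{4.3.1}$$
If $\dim S=0$, the first condition already implies that $S$ is finite over $D$.

**4.4 Proposition.**

1. *Every classical ring has property $(F_1)$.*
2. *Every excellent ring of dimension at most $c$ has property $(F_c)$.*
3. *If $D$ has property $(F_c)$, then so does every ring that is mixed over $D$.*

*Proof.* For parts 1 and 2, let $D$ be the given ring and let $S$ satisfy (4.3.1). If $D$ is thin, then $\dim S=0$ by Proposition 4.1(2), and we are done.

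In general, let $\mathfrak a$ be the maximal ideal of $D$ lying under $\mathfrak m_S$. A one-dimensional domain is not integral over a field, so (4.3.1) forces $\dim S/\mathfrak aS=0$. By (2.1)(2), $S$ is finite over the completion of $D_{\mathfrak a}$. This settles the case where $D$ is complete local. In part 2 it gives $\dim S\le c$. Then $S/\mathfrak q$ is finite over $D$ for every prime $\mathfrak q$, by Lemma 3.1. A prime filtration shows that $S$ is finite over $D$.

For part 3 it is enough to treat one step $D\to D'$. Let $S$ satisfy (4.3.1) over $D'$; we may assume $\dim S>0$.

If $D'$ is essentially of finite type over $D$, apply Lemma 4.2 to the rings $S/\mathfrak q$ with $1\le\dim S/\mathfrak q\le c$. It shows that $S$ satisfies (4.3.1) over $D$. Hence $S$ is finite over $D$, and so over $D'$.

Suppose $D'=D[[x]]$. The contraction of $\mathfrak m_S$ to $D'$ is maximal, so it contains $x$. The complete local ring $S/xS$ satisfies (4.3.1) over $D$, so it is finite over $D$. By (2.1)(2), $S$ is finite over $D[[x]]$. $\square$

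**4.5 Corollary.** *Let $R\subseteq S$ be a TGF extension, where $R$ has property $(F_c)$, $S$ is complete local, and $k_S$ is finite over $R$. Then $S$ is finite over $R$ or $\dim S\le c+1$.*

*Proof.* Suppose $\dim S\ge c+2$. Since $S$ is a catenary local domain, every prime $\mathfrak q$ with $\dim S/\mathfrak q\le c$ has height at least two. By Theorem 2.5, $S$ satisfies (4.3.1) over $R$. $\square$

*Proof of Theorem 1.3(1).* By Proposition 4.4, $R$ has property $(F_\delta)$. Since $R$ is not complete, (2.1)(3) shows that $\widehat R/P$ is not finite over $R$. Now apply Corollary 4.5. $\square$

## 5. Generic fibers of mixed rings over a classical ring

In this section $(R,\mathfrak m)$ is a local domain of dimension $d\ge1$ that is mixed over a classical ring $\Lambda$. Corollary 4.5 bounds $\dim\widehat R/P$ by two when $R$ is not complete. It remains to show that the choice between one and two depends only on $R$.

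**5.1 Proposition.** *Consider the following conditions.*

*(a) $R$ has a complete homomorphic image of positive dimension.*

*(b) There are a Noetherian subring $D\subseteq R$ and a nonzero $x\in D\cap\mathfrak m$ such that $D$ is $x$-adically complete and $k_R$ is finite over $D$.*

*(c) There is a local TGF extension $R\subseteq S$ with $S$ complete, $\dim S\ge2$, and $k_S$ finite over $k_R$.*

*Then (a) and (b) are equivalent, and (c) implies both.*

*Proof.* We first show that $R$ is essentially of finite type over a Noetherian ring $D$ such that
$$D\text{ is thin,}\quad\text{or}\quad D\subseteq R\text{ and }D\text{ is }x\text{-adically complete for some }0\ne x\in D. \tag{5.1.1}$$
In a sequence defining $R$, take the least $i$ such that $R$ is essentially of finite type over $\Lambda_i$. If $i>0$, minimality forces $\Lambda_i=\Lambda_{i-1}[[x]]$, where $x$ has nonzero image in $R$. Let $D$ be the image of $\Lambda_i$. If $i=0$ and $\Lambda$ is thin, let $D=\Lambda$. If $i=0$ and $\Lambda$ is complete local, let $D$ be its image. This image is either a field or complete with respect to any of its nonzero nonunits.

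To prove (b), it suffices to show that $k_R$ is finite over this ring $D$ and that $D$ is not thin. For then $\mathfrak m\cap D$ is maximal, and so it contains $x$.

Assume (a), and choose a prime $\mathfrak q$ such that $R/\mathfrak q$ is complete of positive dimension. By Lemma 4.2, $R/\mathfrak q$ is integral over $D$ and $k_R$ is finite over $D$. By Proposition 4.1(2), $D$ is not thin. Thus (b) holds.

Assume (c). Write $R$ as a localization of the $D$-subalgebra generated by $w_1,\dots,w_s\in R$, and choose a nonzero $u\in\mathfrak m$. Let $H$ be the $D$-subalgebra generated by $u,uw_1,\dots,uw_s$. Since $\mathcal Q(H)=\mathcal Q(R)$, the extension $H\subseteq S$ is TGF. By Theorem 2.5, $k_S$ is integral over $H$. The rings $H$ and $D$ have the same image in $k_S$. So $k_S$ is integral and essentially of finite type over $D$, hence finite over $D$, and the same holds for $k_R$. By Proposition 4.1(1), $D$ is not thin. Thus (b) holds.

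Now assume (b). We record a consequence, whose proof is the usual argument for Matsumura's bound $d-2$; compare [11, Theorem 3].

**5.1.2 Claim.** *Let $R\to Z$ be a local map to a one-dimensional local domain. Suppose $k_Z$ is finite over $k_R$ and $xZ\ne(0)$. Then $Z$ is finite over $D$ and is complete.*

The ring $Z/xZ$ has finite length, so it is finite over $D$. By (2.1)(2), $Z$ is finite over $D$. Hence $Z$ is complete with respect to the $\mathfrak m_Z$-primary ideal $xZ$. This proves the claim.

Extend $x$ to a system of parameters $x,x_2,\dots,x_d$ of $R$. Choose a prime $\mathfrak q\supseteq(x_2,\dots,x_d)$ with $\dim R/\mathfrak q=1$. Then $x\notin\mathfrak q$, and the claim shows that $R/\mathfrak q$ is complete. Thus (a) holds. $\square$

**5.2 Theorem.** *Let $R\to T$ be a local homomorphism, where $T$ is complete and $k_T$ is finite over $k_R$. Let $P\in\operatorname{Spec}T$ be maximal with respect to $P\cap R=(0)$.*

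1. *If $R$ has no complete homomorphic image of positive dimension, then $\dim T/P=1$.*
2. *If $R$ has such an image but is not complete, then $\dim T/P=2$.*
3. *If $R$ is complete, then $T/P$ is finite over $R$ or $\dim T/P=2$.*

*Proof.* The extension $R\subseteq S:=T/P$ is local and TGF, and $\dim S\ge1$ because $\mathfrak m\neq(0)$. In case 1, condition (a) of Proposition 5.1 fails. Hence (c) fails, and $\dim S=1$.

In cases 2 and 3, condition (b) holds. If $\dim S=1$, then $S$ is finite over $R$ by Claim 5.1.2. If $\dim S\ge3$, then $S$ is finite over $R$ by Proposition 4.4 and Corollary 4.5. So either $\dim S=2$ or $S$ is finite over $R$. By (2.1)(3), the second alternative occurs only if $R$ is complete. $\square$

*Proof of Theorem 1.1.* Part 3 is clear, and parts 1 and 2 follow from Theorem 5.2 with $T=\widehat R$. If $R$ is universally catenary, then $\widehat R$ is equidimensional [12, Theorem 31.7] and catenary. Hence $\operatorname{ht}P=d-\dim\widehat R/P$. $\square$

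**5.3 Remarks.** (1) By Lemma 4.2 and Proposition 4.1(2), $R$ falls under case 1 if it is essentially of finite type over a thin ring. This includes $A$, and also the real and complex analytic local domains of positive dimension.

(2) Case 2 includes $B$, $C$ and the rings
$$\mathbb Z_p[Y]_{(p,Y)},\qquad \mathbb Z[[X]]\,[Y]_{(p,X,Y)},\qquad \mathbb C\{Y\}[[X]].$$
It also includes every finite tower $K[[X_1]]\,[Y_1]\,[[X_2]]\,[Y_2]\cdots$ with variables of both kinds, localized at the origin. Each of these rings visibly has both a complete and a noncomplete one-dimensional image.

(3) Case 3 with $R=K[[X]]$ and $T=K[[X,Y]]$ is part 4 of [6, Theorem 1.1]. For $n=1$ the value $2$ cannot occur, because $(T/P)[1/x_1]$ is a field.

(4) Let $R\subseteq R'$ be a local TGF extension with finite residue field extension. Then $R$ and $R'$ have the same generic fiber in $T=\widehat{R'}$. So Theorem 5.2 also describes $\operatorname{Gff}(R')$. For $R=B$ or $C$, this gives [7, Theorem 4.2].

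Theorem 2.5 also applies to the inclusion $B\subseteq C$, although $C$ is not a complete local ring. It is noted in [6, Remark 4.2] that the generic fiber of this inclusion is nonzero when $n+m\ge3$. We can determine the heights of all of its maximal ideals.

**5.4 Theorem.** *If $P\in\operatorname{Spec}C$ is maximal with respect to $P\cap B=(0)$, then $\operatorname{ht}P=n+m-2$.*

*Proof.* Ideal-adic completions of excellent rings are excellent [9]. So $S:=C/P$ is an excellent local domain. It is complete with respect to $XS\ne(0)$, and it is TGF over $H:=K[[X]]\,[Y]$.

Since $y_1\in S$ is transcendental over $K[[X]]$, (2.1)(2) shows that $\dim S/XS>0$. Choose a prime $\mathfrak q\supseteq XS$ with $\dim S/\mathfrak q=1$. The image of $H$ in $S/\mathfrak q$ is a finitely generated $K$-algebra, so it cannot be local of dimension one. Therefore $S/\mathfrak q$ is not integral over $H$. Theorem 2.5 gives $\operatorname{ht}\mathfrak q=1$. Hence $\dim S=2$ and $\operatorname{ht}P=n+m-2$. $\square$

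## 6. Examples over other excellent base rings

The first example proves part 2 of Theorem 1.3. It is a simple instance of the transfinite method of Heitmann [8]. Loepp and Rotthaus [10] construct excellent rings whose proper quotients are all complete in much greater generality.

**6.1 Example.** Let $T:=\mathbb Q[[z_1,\dots,z_\delta]]$. There are $2^{\aleph_0}$ cosets of nonzero principal ideals of $T$, and each has $2^{\aleph_0}$ elements. Well-order these cosets so that each has fewer than $2^{\aleph_0}$ predecessors. From each coset in turn, choose an element that is transcendental over the field generated by $z_1$ and all earlier choices. Let $F$ be the field generated by the chosen elements, and put $\Lambda:=F\cap T$.

Then $z_1\notin\Lambda$, and $\Lambda$ maps onto $T/J$ for every nonzero ideal $J$. The ring $\Lambda$ has the unique maximal ideal $\mathfrak m_T\cap\Lambda\ne(0)$. For nonzero $a\in\Lambda$ we have $aT\cap\Lambda=a\Lambda$, and so $\Lambda/a\Lambda=T/aT$. It follows that $\Lambda$ is Noetherian. Applying this equality to the powers of a nonzero nonunit shows that $\widehat\Lambda=T$. Thus $\Lambda$ is regular of dimension $\delta$ and is not complete. Its formal fibers over nonzero primes are trivial, and its generic formal fiber is regular of characteristic zero. Hence $\Lambda$ is excellent.

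Let $R:=\Lambda[[x]]$, a noncomplete ring with $\widehat R=T[[x]]$. Suppose a nonzero prime $P$ of $\widehat R$ satisfies $P\cap R=(0)$. Then $x\notin P$, so $P$ is not contained in the height-one prime $x\widehat R$. Hence $\widehat R/(P,x)$ is a proper quotient of $T$, and so it is finite over $R$. By (2.1)(2), $\widehat R/P$ is a finite extension of $R$. It therefore has dimension $\delta+1$, which is impossible for $P\ne(0)$.

Thus $(0)$ is maximal in the generic formal fiber of $R$, and $\dim\widehat R=\delta+1$.

The second example proves part 3 of Theorem 1.3. It shows that arbitrary excellent discrete valuation rings cannot be added to the base rings of Theorem 1.1.

**6.2 Example.** Let $k:=\mathbb Q(c_1,c_2,\dots)$, where the $c_j$ are indeterminates. Put $\mathcal O:=k[[t]]$ and $L:=k((t))$. Let $\partial_j:=\partial/\partial c_j$ act coefficientwise on $L$ and on $\mathcal O[[y]]$. Define
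$$g:=\sum_{j\ge1}c_jy^j,\qquad\text{so that}\qquad\partial_jg=y^j .$$

The series $g$ is transcendental over $L(y)$. Otherwise, clearing denominators and comparing coefficients of powers of $t$ would give an algebraic equation for $g$ over $k[y]$. That equation involves only finitely many $c_i$, which forces $\partial_jg=0$ for large $j$.

Let $\Pi$ be the set of irreducible distinguished polynomials in $\mathcal O[y]$ other than $y$. By Weierstrass preparation, each height-one prime of $\mathcal O[[y]]$ is generated by $t$, by $y$, or by an element of $\Pi$. For $p\in\Pi$ of degree $e$ and $\ell\in\mathcal O[y]$ of degree less than $e$, Weierstrass division gives
$$g-y^e\ell=p\,q_{p,\ell}+h_{p,\ell},\qquad q_{p,\ell}\in\mathcal O[[y]],\quad h_{p,\ell}\in\mathcal O[y],\quad\deg h_{p,\ell}<e. \tag{6.2.1}$$
Let $\mathcal L_p$ be the finite set of those $\ell$ whose coefficients lie in $\{0,1,\dots,e\}$.

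**6.2.2 Claim.** *One can choose $\ell_p\in\mathcal L_p$ for all $p\in\Pi$ so that the coefficients of the polynomials $h_{p,\ell_p}$, taking $\deg p$ coefficients for each $p$, form an algebraically independent family over $\mathbb Q((t))$.*

By compactness of $\prod_p\mathcal L_p$, it suffices to treat finitely many distinct $p_1,\dots,p_s\in\Pi$. Let $e_i:=\deg p_i$ and $N:=\sum e_i$. For $\ell_i\in\mathcal O[y]$ with $\deg\ell_i<e_i$, consider the $N$ vectors
$$\bigl(y^j-q_{p_i,\ell_i}\,\partial_jp_i\bigr)_{1\le i\le s}\ \in\ \prod_{i}\mathcal O[[y]]/(p_i)\ \subseteq\ \prod_iL[y]/(p_i),\qquad1\le j\le N.$$
Let $\Delta(\ell_1,\dots,\ell_s)$ be their determinant in the monomial bases.

The difference $q_{p,0}-q_{p,\ell}$ is the polynomial quotient of $y^e\ell$ by $p$. It is $\mathcal O$-linear in $\ell$. Hence $\Delta$ is a polynomial in the coefficients of the $\ell_i$, of degree at most $e_i$ in those of $\ell_i$.

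The map $\ell\mapsto q_{p,0}-q_{p,\ell}$ is unitriangular on polynomials of degree less than $e$, so it is bijective. We can therefore choose the $\ell_i$ in $\mathcal O[y]$ with $q_{p_i,\ell_i}\equiv0$ modulo $p_i$. For this choice $\Delta\ne0$, since $y,\dots,y^N$ is a basis of $L[y]/(p_1\cdots p_s)$. Thus $\Delta$ is a nonzero polynomial. By the degree bounds, it is nonzero at some point of $\prod_i\mathcal L_{p_i}$.

When $\ell$ has integer coefficients, applying $\partial_j$ to (6.2.1) gives
$$\partial_jh_{p,\ell}\equiv y^j-q_{p,\ell}\,\partial_jp\pmod p.$$
So, at the point just found, $\Delta$ is the Jacobian determinant of the $N$ coefficients of the $h_{p_i,\ell_i}$ with respect to $\partial_1,\dots,\partial_N$. These derivations vanish on $\mathbb Q((t))$, and the characteristic is zero. Hence the $N$ coefficients are algebraically independent over $\mathbb Q((t))$. This proves the claim.

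Let $F$ be the field generated over $\mathbb Q(t)$ by the family in Claim 6.2.2, and put $V:=F\cap\mathcal O$. This is a discrete valuation ring with uniformizer $t$. It is excellent because it has characteristic zero. Reducing (6.2.1) modulo $t$ for $p=y^e-t$ shows that the residue field of $V$ contains $c_1,\dots,c_{e-1}$. Since $e$ is arbitrary, $\widehat V=\mathcal O$.

Let $R:=V[y,z]_{(t,y,z)}$, so that $\widehat R=\mathcal O[[y,z]]$. Choose $\tau_1,\tau_2\in t\,\mathbb Q[[t]]$ algebraically independent over $\mathbb Q(t)$. By Claim 6.2.2 they remain algebraically independent over $F$. Hence the height-two prime $(y-\tau_1,z-\tau_2)\widehat R$ meets $R$ in $(0)$. It is maximal with this property, because $\dim\widehat R=3$.

The height-one prime $P:=(z-g)\widehat R$ also meets $R$ in $(0)$, since $g$ is transcendental over $L(y)$. By (6.2.1), every height-one prime of $\widehat R/P=\mathcal O[[y]]$ contains the image of one of the following nonzero elements of $R$:
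$$t,\qquad y,\qquad z-y^{\deg p}\ell_p-h_{p,\ell_p}\quad(p\in\Pi).$$
So $P$ is maximal with respect to $P\cap R=(0)$. Thus $\operatorname{Gff}(R)$ has maximal ideals of heights $1$ and $2$, and Theorem 1.3 is proved. $\square$
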